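\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dd}{{\rm d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\oL}{\mathcal{L}}
\newcommand{\oI}{\mathcal{I}}
\newcommand{\oE}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Zs}{\llbracket Z_s\rrbracket}

\title[A short proof of the hole probability estimate]{A short proof of the hole probability estimate\\ on compact Riemann surfaces}
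\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Wu and Xie on the speed of convergence of hole probabilities, without using the joint density of the zeros or any regularity of the equilibrium measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The probability that a random holomorphic function has no zero in a given region was estimated for the Gaussian entire function by Sodin--Tsirelson~\cite{ST} and Nishry~\cite{Ni1}, see also~\cite{GN,NW}. For sections of positive line bundles, its order of decay was found by Shiffman--Zelditch--Zrebiec~\cite{SZZ}. On compact Riemann surfaces, Dinh--Ghosh--Wu~\cite{DGW} identified the exact exponent, building on the large deviation principles of~\cite{ZZ,Ze}, and Wu--Xie~\cite{WX} obtained the speed of convergence. This article gives a simpler proof of the last result.

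\medskip

The setting is as follows. Let $X$ be a compact Riemann surface of genus $g$ with a K\"ahler form $\omega_0$. Let $(\oL,\mathfrak h)$ be a Hermitian holomorphic line bundle of degree $d>0$ with strictly positive curvature, and put $\omega:=c_1(\oL,\mathfrak h)/d$. For $s\in H^0(X,\oL^n)$, write $|s|$ for the pointwise norm and $\|s\|^2:=\int_X|s|^2\omega_0$. This norm induces the Fubini--Study probability measure $\bP_n$ on $\P H^0(X,\oL^n)$. Rescaling $\omega_0$ does not change $\bP_n$, so we take $\int_X\omega_0=1$. Denote by $Z_s$ the zero divisor of $s\neq0$ and by $\Zs$ its empirical probability measure.

Let $D\subset X$ be a non-empty open set with $\overline D\ne X$. We assume that $D$ has $\mathcal C^1$ boundary, \emph{i.e.}, $D=\{\rho<0\}$ for a $\mathcal C^1$ function $\rho$ with $\dd\rho\ne0$ on $\{\rho=0\}$. This includes all the holes allowed in~\cite{WX}, which have smooth boundary. The \emph{hole event} is
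$$H_{n,D}:=\big\{[s]\in\P H^0(X,\oL^n):\ Z_s\cap D=\varnothing\big\}.$$
Every probability measure $\mu$ on $X$ can be written as $\omega+\ddc U_\mu$, where $U_\mu$ is quasi-subharmonic, $\max U_\mu=0$, and $\ddc=\frac i\pi\partial\overline\partial$. Set
$$\oI(\mu):=-\int_XU_\mu\,\omega-\int_XU_\mu\,\dd\mu,$$
and let $\oI_D$ be the restriction of $\oI$ to the set $\cM(X\setminus D)$ of probability measures on $X\setminus D$.

\begin{theorem}[cf.~{\cite[Theorem 1.1]{WX}}]\label{thm-main}
There are constants $C_D>0$, independent of $n$, and $C>0$, independent of both $n$ and $D$, such that for all sufficiently large $n$,
$$-\min\oI_D-C_D\frac{\log n}{n}\le\frac1{(nd)^2}\log\bP_n(H_{n,D})\le-\min\oI_D+C\frac{\log n}{n}.$$
\end{theorem}

In~\cite{WX} the degree is normalized to be $1$; the form above is the one recorded in~\cite{Wu1}. The only property of $\oL^n$ that we use is that its curvature is $nd\,\omega$. Hence \textbf{we write the proof for $d=1$}, and in general one reads $nd$ for the number $n$. As in~\cite{WX}, how large $n$ must be depends on $D$. This is unavoidable for $g\ge1$: if $\oL^n\not\simeq\Oc(nx)$, then $H_{n,D}$ is empty when $X\setminus D$ is a small enough disc around $x$.

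\medskip

Let us compare the two proofs. The one in~\cite{WX} works in the space of zero configurations. It starts from Zelditch's formula for the joint density of the zeros~\cite{Ze}, which rests on bosonization. It then uses the structure theorem of~\cite{DGW} for the minimizer of $\oI_D$, the H\"older continuity of its potential, separation and energy estimates for Fekete points, and a quantitative perturbation lemma in the Jacobian. None of these is needed here. We work in the vector space $H^0(X,\oL^n)$, where the hole probability is a ratio of Lebesgue volumes, and we use the values of a section at finitely many points as linear coordinates.

\begin{itemize}
\item[$(\heartsuit)$] For the lower bound, we find one section $s_0$ which dominates a Lagrange basis $(\ell_j)$ on $D$ up to a power of $n$. Then a whole polydisc of sections $s_0+\sum a_j\ell_j$ has no zero in $D$. The domination holds because $s_0$ and $\ell_j$ share all but boundedly many zeros.
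\smallskip
\item[$(\diamondsuit)$] For the upper bound, we evaluate the sections at independent random points and apply Jensen's inequality.
\end{itemize}

Two observations supply the estimates needed for this plan. First, $\oI$ changes by $O(1/n)$ under diffeomorphisms that are $1/n$-close to the identity. Averaging over such maps replaces the minimizer by measures with polynomially bounded density (Section~\ref{sec-smooth}). Second, in each variable separately, the logarithm of the evaluation determinant differs from the Coulomb energy by only $g$ Green functions and a constant. This takes the place of bosonization (Section~\ref{sec-det}). After the classical background in Section~\ref{sec-prelim} and these two steps, we construct $s_0$ in Section~\ref{sec-fekete} and prove Theorem~\ref{thm-main} in Section~\ref{sec-proof}.

\medskip

Several of the ideas have earlier sources. For entire functions and circular holes, the use of a dominant term in $(\heartsuit)$ appears in~\cite{ST,Ni1}, and $(\diamondsuit)$ is a variant of Nishry's argument with covariance determinants~\cite{Ni1,Ni2}. Fekete points were applied to hole events in~\cite{NW,WX}. The device of placing boundedly many auxiliary zeros in a fixed disc is taken from~\cite[Section 6]{WX}, and Lemma~\ref{lem-var} is a case of~\cite[Theorem 1.1(1)]{DGW}. Lemma~\ref{lem-elkies} is a weighted form of the Faltings--Elkies inequality~\cite[Chapter VI]{La}, proved by Onsager's method of smearing the charges. The link between volumes in $H^0(X,\oL^n)$, determinants and energy is due to Berman--Boucksom~\cite{BB}. Using bosonization, Wu~\cite{Wu2} obtained the speed $\log n/n$ in their theorem on Riemann surfaces for H\"older weights, which is the closest result to Proposition~\ref{prop-det}. Whatever we need from these results is proved below.

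\medskip

\noindent\textbf{Notations:} Constants implied by $O(\cdot)$ depend only on $X,\omega,\omega_0$, while those implied by $O_D(\cdot)$ may also depend on $D$. The integer $n$ is always large, and $N:=\dim H^0(X,\oL^n)=n-g+1$ by the Riemann--Roch theorem. Distances and exponential maps refer to $\omega_0$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Abel--Jacobi theory}
For $g\ge1$, the line bundles of degree $0$ form a $g$-dimensional compact complex torus $\Jac(X)$. Given $p_\star\in X$, the maps
$$\mathcal A_k:X^k\to\Jac(X),\qquad(q_1,\dots,q_k)\mapsto\Oc(q_1+\dots+q_k-kp_\star)$$
are holomorphic, and $\mathcal A_g$ is onto by the Jacobi inversion theorem~\cite[Chapter 2]{GH}.

\begin{lemma}\label{lem-abel}
For every open disc $B\subset X$ there is an integer $k\ge g$ such that every line bundle of degree $k$ has a non-zero holomorphic section with all its zeros in $B$.
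\end{lemma}

\begin{proof}
If $g=0$, take $k=1$. Otherwise, since $\mathcal A_g$ is onto, its critical set is a proper analytic subset of $X^g$. Hence $\mathcal A_g(B^g)$ contains a ball for a flat metric on $\Jac(X)$. Then $\mathcal A_{lg}(B^{lg})$ contains a ball of $l$ times the radius, which is the whole torus for large $l$.
\end{proof}

\subsection{Quasi-potentials}
Let $G$ be the Green function of $(X,\omega)$, see~\cite[Chapter II]{La}. It is symmetric and smooth off the diagonal, $G(x,y)-\log|z(x)-z(y)|$ is smooth for any local holomorphic coordinate $z$, and
$$\ddc G(x,\cdot)=\delta_x-\omega,\qquad\int_XG(x,\cdot)\,\omega=0.$$
In particular, $G$ is bounded from above. For finite positive measures $\mu,\mu'$, put
$$U'_\mu(x):=\int_XG(x,\cdot)\,\dd\mu,\qquad\oE(\mu,\mu'):=\int_XU'_\mu\,\dd\mu',\qquad\oE(\mu):=\oE(\mu,\mu).$$
If the energies $\oE(\mu)$ and $\oE(\mu')$ are finite, the positivity of the Dirichlet integral of $U'_\mu-U'_{\mu'}$ gives the classical inequality
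\begin{equation}\label{eq-energy}
\oE(\mu)+\oE(\mu')\le2\,\oE(\mu,\mu').
\end{equation}
For a probability measure $\mu$, we have $0\le\max U'_\mu\le\max G$ and
$$U_\mu=U'_\mu-\max U'_\mu,\qquad\oI(\mu)=-\oE(\mu)+2\max U'_\mu.$$
The functional $\oI$ is weakly lower semicontinuous, because $G$ is upper semicontinuous and $\max U'_\mu$ is the supremum of $\int U'_\lambda\,\dd\mu$ over smooth probability measures $\lambda$. Hence $\oI_D$ has a minimizer $\nu_D$. Its energy is finite, since $X\setminus D$ carries smooth probability measures.

By the Poincar\'e--Lelong formula, each non-zero $s\in H^0(X,\oL^n)$ satisfies
\begin{equation}\label{eq-PL}
\log|s|=\sum_{p\in Z_s}G(\cdot,p)+c(s)=nU_{\Zs}+\log\max|s|
\end{equation}
for a constant $c(s)$, where the zeros are counted with multiplicity.

\subsection{Measures with bounded density}
We call a probability measure $\nu$ \emph{tame} if $\nu\le n^3\omega$.

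Cover $X$ by finitely many coordinate discs $\{|z|<1\}$ whose coordinates extend to $\{|z|<3\}$. For each $x\in X$, choose one of them containing $x$, and let $\sigma_x$ be the normalized Lebesgue measure on $\{|z-z(x)|<n^{-2}\}$. Then $\sigma_x\le O(n^4)\,\omega$.

\begin{lemma}\label{lem-basic}
The following estimates hold.
\begin{enumerate}
\item If $\mu$ is tame or $\mu=\sigma_x$, then $U'_\mu$ is continuous and $|U'_\mu|\le O(\log n)$.
\item If $\phi$ is quasi-subharmonic and $\ddc\phi\ge-n^3\omega$, then $\phi(x)\le\int\phi\,\dd\sigma_x+O(1/n)$.
\item For $s\in H^0(X,\oL^n)$, one has $\max|s|\le n^3\|s\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $y\mapsto G(y,\cdot)\in L^1(\omega)$ is continuous, hence so is $U'_\mu$. We have $U'_\mu\le\max G$ and, by Jensen's inequality,
$$e^{-U'_\mu(y)}\le\int e^{-G(y,\cdot)}\,\dd\mu\le O(n^4)\int\dist(y,\cdot)^{-1}\,\omega=O(n^4).$$

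(2) For a uniform constant $A$, the function $\phi+An^3|z-z(x)|^2$ is subharmonic on $\{|z|<2\}$. Apply the sub-mean value inequality to it.

(3) By (2) for $\phi=\log|s|^2$ and Jensen's inequality, $|s(x)|^2\le2\int|s|^2\,\dd\sigma_x\le O(n^4)\|s\|^2$.
\end{proof}

\section{Smoothing of the equilibrium measure}\label{sec-smooth}

In this section we replace $\nu_D$ by two tame measures, one for each bound in Theorem~\ref{thm-main}. The first is pushed away from the hole, and the second towards it.

\begin{proposition}\label{prop-smooth}
There are tame measures $\nu^+$ and $\nu^-$ such that $\dist(\supp\nu^+,D)\ge n^{-2}$,
\begin{equation}\label{eq-plus}
\oI(\nu^+)\le\min\oI_D+O_D(1/n),
\end{equation}
and, for every $[s]\in H_{n,D}$,
\begin{equation}\label{eq-minus}
2\int U_{\Zs}\,\dd\nu^--\oE(\nu^-)\le-\min\oI_D+O_D(1/n).
\end{equation}
\end{proposition}

We begin with the first order condition at the minimizer.

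\begin{lemma}\label{lem-var}
If $\mu$ is a probability measure with $\supp\mu\cap\overline D=\varnothing$, then
$$2\int U_\mu\,\dd\nu_D-\oE(\nu_D)\le-\min\oI_D.$$
\end{lemma}

\begin{proof}
The function $U_\mu$ is bounded on $\overline D$. Replacing it by $\max(U_\mu,-M)$ for a large $M$ leaves it unchanged on $D$ and can only increase the left side. So it suffices to treat measures $\mu\in\cM(X\setminus D)$ of finite energy. For $0<t<1$, expanding $\oE$ and using the convexity of $\mu\mapsto\max U'_\mu$, we get
$$0\le\oI\big((1-t)\nu_D+t\mu\big)-\oI(\nu_D)\le2t\int(U_{\nu_D}-U_\mu)\,\dd\nu_D+\mathsf{const}\cdot t^2.$$
Letting $t\to0$ gives $\int U_\mu\,\dd\nu_D\le\int U_{\nu_D}\,\dd\nu_D$. Finally, $2\int U_{\nu_D}\,\dd\nu_D-\oE(\nu_D)=-\oI(\nu_D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-smooth}]
\textbf{Step 1.} Take a smooth vector field $\xi_0$ on $X$ with $\dd\rho(\xi_0)\ge3$ near $\partial D$. Take smooth vector fields $\xi_1,\dots,\xi_m$ which span every tangent plane, and which are so small that $\xi_\tau:=\xi_0+\sum_i\tau_i\xi_i$ satisfies $|\dd\rho(\xi_\tau-\xi_0)|\le1$ for all $\tau\in[0,1]^m$. Define
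$$\Phi^\pm_\tau(x):=\exp_x\big(\pm\xi_\tau(x)/n\big),\qquad\nu^\pm:=\int_{[0,1]^m}(\Phi^\pm_\tau)_*\nu_D\,\dd\tau.$$
The maps $\Phi^\pm_\tau$ are $O_D(1/n)$-close to the identity in $\mathcal C^1$, so they are diffeomorphisms. Since $\rho\circ\Phi^\pm_\tau=\rho\pm\dd\rho(\xi_\tau)/n+o(1/n)$ uniformly, we have
\begin{equation}\label{eq-push}
\Phi^+_\tau(X\setminus D)\subset\{\rho\ge1/n\}\qquad\text{and}\qquad\Phi^-_\tau(\overline D)\subset D.
\end{equation}
As $\rho$ is Lipschitz, the first inclusion gives the assertion on $\supp\nu^+$.

For each $x$, the affine map $\tau\mapsto\xi_\tau(x)\in T_xX$ is onto. So for uniformly distributed $\tau$, the vector $\xi_\tau(x)$ has density $O_D(1)$, with a bound independent of $x$ by compactness. The point $\Phi^\pm_\tau(x)$ then has density $O_D(n^2)$. Integrating against $\nu_D$, we see that $\nu^\pm$ are tame.

\smallskip\noindent
\textbf{Step 2.} Let $\Phi$ be any of the maps $\Phi^\pm_\tau$. Then
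$$G\big(\Phi(x),\Phi(y)\big)=G(x,y)+O_D(1/n).$$
Indeed, $G$ is smooth except for the term $\log|z-w|$ near the diagonal, and in local coordinates $|\Phi(z)-\Phi(w)|=(1+O_D(1/n))\,|z-w|$. Hence, uniformly in the probability measure $\mu$,
\begin{equation}\label{eq-stable}
U'_{\Phi_*\mu}\circ\Phi=U'_\mu+O_D(1/n),\qquad U_{\Phi_*\mu}\circ\Phi=U_\mu+O_D(1/n).
\end{equation}
In particular, $\oE(\Phi_*\nu_D)=\oE(\nu_D)+O_D(1/n)$. Applying~\eqref{eq-energy} to $(\Phi^\pm_\tau)_*\nu_D$ and $(\Phi^\pm_{\tau'})_*\nu_D$, and integrating in $\tau,\tau'$, we obtain
\begin{equation}\label{eq-energy-pm}
\oE(\nu^\pm)\ge\oE(\nu_D)-O_D(1/n).
\end{equation}
By~\eqref{eq-stable} we also have $\max U'_{\nu^+}\le\max U'_{\nu_D}+O_D(1/n)$, and~\eqref{eq-plus} follows.

Now let $[s]\in H_{n,D}$ and write $\Zs=(\Phi^-_\tau)_*\mu_\tau$. The support of $\mu_\tau$ avoids $\overline D$ by~\eqref{eq-push}. Thus~\eqref{eq-stable} and Lemma~\ref{lem-var} give
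$$2\int U_{\Zs}\circ\Phi^-_\tau\,\dd\nu_D-\oE(\nu_D)\le-\min\oI_D+O_D(1/n).$$
Integrating in $\tau$ and using~\eqref{eq-energy-pm}, we get~\eqref{eq-minus}.
\end{proof}

\section{Determinants of the evaluation maps}\label{sec-det}

Fix an orthonormal basis $e_1,\dots,e_N$ of $H^0(X,\oL^n)$. For $\bx=(x_1,\dots,x_N)\in X^N$, identify the fibers of $\oL^n$ over the $x_j$ isometrically with $\C$, and put
$$\Delta(\bx):=\big|\det\big(e_i(x_j)\big)\big|^2.$$
This is the real Jacobian of the evaluation map $s\mapsto(s(x_1),\dots,s(x_N))$. It is continuous in $\bx$ and does not depend on the identifications.

\begin{proposition}\label{prop-det}
For every tame measure $\nu$, one has
\begin{equation}\label{eq-det-upper}
\log\Delta(\bx)\le2n\sum_jU_\nu(x_j)+n^2\,\oI(\nu)+O(n\log n),\qquad\forall\,\bx\in X^N,
\end{equation}
and
\begin{equation}\label{eq-det-lower}
\int_{X^N}\log\Delta\,\dd\nu^{\otimes N}\ge n^2\,\oE(\nu)-O(n\log n).
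\end{equation}
\end{proposition}

Since $\Delta$ vanishes when two points coincide and $\nu$ has no atoms, we only consider configurations of distinct points. For these, write
$$\log\Delta=S+\Theta,\qquad\text{where}\quad S(\bx):=\sum_{i\ne j}G(x_i,x_j).$$
We estimate the two terms separately.

\begin{lemma}\label{lem-elkies}
If $\nu$ is tame, then $S(\bx)\le2n\sum_jU'_\nu(x_j)-n^2\,\oE(\nu)+O(n\log n)$ for every $\bx$.
\end{lemma}

\begin{proof}
Let $\sigma:=\sum_j\sigma_{x_j}$. Lemma~\ref{lem-basic}(2), applied in each variable of $G$, gives $G(x_i,x_j)\le\oE(\sigma_{x_i},\sigma_{x_j})+O(1/n)$, and Lemma~\ref{lem-basic}(1) gives $\oE(\sigma_{x_j})=O(\log n)$. Using~\eqref{eq-energy} for $\sigma$ and $n\nu$, we get
$$S(\bx)\le\oE(\sigma)+O(n\log n)\le2n\int U'_\nu\,\dd\sigma-n^2\,\oE(\nu)+O(n\log n).$$
Since $\ddc(-U'_\nu)=\omega-\nu\ge-n^3\omega$, Lemma~\ref{lem-basic}(2) also gives $\int U'_\nu\,\dd\sigma_{x_j}\le U'_\nu(x_j)+O(1/n)$, which finishes the proof.
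\end{proof}

\begin{lemma}\label{lem-theta}
If $\nu$ is tame, then $\Theta(\bx)\le\int\Theta\,\dd\nu^{\otimes N}+O(n\log n)$ for every $\bx$.
\end{lemma}

\begin{proof}
Freeze all the points except $x_j$. Then $\Delta(\bx)=|s(x_j)|^2$ for a section $s\in H^0(X,\oL^n)$ which vanishes at the $N-1=n-g$ frozen points. If $s\ne0$, its divisor contains $g$ further points $q_1,\dots,q_g$. By~\eqref{eq-PL}, as a function of $x_j$,
$$\Theta(\bx)=\mathsf{const}+2\sum_{l=1}^gG(x_j,q_l).$$
Here $G(x_j,q_l)\le\max G$, while $\int G(\cdot,q_l)\,\dd\nu\ge-O(\log n)$ by Lemma~\ref{lem-basic}(1). Therefore
$$\Theta(\bx)\le\int\Theta(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_N)\,\dd\nu(y)+O(\log n).$$
This also holds if $s=0$, since then $\Theta(\bx)=-\infty$. Now apply the inequality for $j=1,\dots,N$ in turn. Fubini's theorem applies because $\log\Delta$ is bounded from above and the functions $G(x,\cdot)$ are bounded in $L^1(\nu)$.
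\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-det}]
The measure $\omega$ is tame and $U'_\omega=0$, so $\int S\,\omega^{\otimes N}=0$. Also $\Delta\le(N!\,n^{3N})^2$ by Lemma~\ref{lem-basic}(3). Hence Lemma~\ref{lem-theta} for $\omega$ gives $\Theta\le O(n\log n)$. Adding this to Lemma~\ref{lem-elkies}, and substituting $U'_\nu=U_\nu+\max U'_\nu$ and $N=n+O(1)$, we obtain~\eqref{eq-det-upper}.

Expanding the determinant and using orthonormality, we get $\int\Delta\,\omega_0^{\otimes N}=N!$. So $\Delta(\mathbf y)\ge1$ for some $\mathbf y\in X^N$. Lemma~\ref{lem-elkies} for $\omega$ gives $S(\mathbf y)\le O(n\log n)$, whence $\Theta(\mathbf y)\ge-O(n\log n)$. By Lemma~\ref{lem-theta} at $\mathbf y$,
$$\int\log\Delta\,\dd\nu^{\otimes N}=N(N-1)\,\oE(\nu)+\int\Theta\,\dd\nu^{\otimes N}\ge N(N-1)\,\oE(\nu)-O(n\log n).$$
This proves~\eqref{eq-det-lower}, as $N(N-1)=n^2+O(n)$ and $\oE(\nu)=O(\log n)$.
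\end{proof}

\section{A dominant section from Fekete points}\label{sec-fekete}

We now construct the center and the axes of the polydisc in $(\heartsuit)$.

\begin{proposition}\label{prop-section}
Let $\nu$ be a tame measure with $\dist(\supp\nu,D)\ge n^{-2}$. Then there are a basis $\ell_1,\dots,\ell_N$ of $H^0(X,\oL^n)$ and a section $s_0\in H^0(X,\oL^n)$ without zeros in $D$, such that
\begin{enumerate}
\item $\log|\det(\ell_1,\dots,\ell_N)|^2\ge-n^2\,\oI(\nu)-O(n\log n)$, the determinant being taken with respect to $e_1,\dots,e_N$;
\item $|\ell_j|\le n^K|s_0|$ on $D$ for all $j$;
\item $|\ell_j|\le1$ for all $j$, and $|s_0|\le n^K$, on $X$.
\end{enumerate}
Here $K>0$ depends on $D$, but not on $n$ or $\nu$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\mathbf f=(f_1,\dots,f_N)$ be a Fekete configuration, \emph{i.e.}, a point where the continuous function $\Delta(\bx)\exp\big(-2n\sum_jU_\nu(x_j)\big)$ attains its maximum on $(\supp\nu)^N$. By~\eqref{eq-det-lower}, $\Delta(\mathbf f)>0$. So there is a basis $(\ell_j)$ with
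$$\ell_j(f_i)=0\quad\text{for }i\ne j,\qquad|\ell_j(f_j)|=e^{nU_\nu(f_j)}.$$
We have $|\det(\ell_1,\dots,\ell_N)|^2\,\Delta(\mathbf f)=\exp\big(2n\sum_jU_\nu(f_j)\big)$, so (1) follows from~\eqref{eq-det-upper}.

For $x\in\supp\nu$, Cramer's rule and the maximality of $\mathbf f$ give
$$|\ell_j(x)|^2=e^{2nU_\nu(f_j)}\,\frac{\Delta(f_1,\dots,f_{j-1},x,f_{j+1},\dots,f_N)}{\Delta(\mathbf f)}\le e^{2nU_\nu(x)}.$$
The function $\log|\ell_j|-nU_\nu$ is upper semicontinuous on $X$ and subharmonic outside $\supp\nu$. By the maximum principle, $|\ell_j|\le e^{nU_\nu}\le1$ on all of $X$.

\smallskip\noindent
\textbf{Step 2.} Fix a disc $B\Subset X\setminus\overline D$, independent of $n$ and $\nu$, and take $k$ from Lemma~\ref{lem-abel}. Applying that lemma to $\oL^n\otimes\Oc(-f_1-\dots-f_{n-k})$, we get $s_0\in H^0(X,\oL^n)$ whose zeros are $f_1,\dots,f_{n-k}$ and $k$ points of $B$. All of them are at distance at least $n^{-2}$ from $D$. We rescale $s_0$ so that, in the notation of~\eqref{eq-PL},
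$$c(s_0)=\max_jc(\ell_j).$$

For each $j$, the sections $s_0$ and $\ell_j$ have at least $n-k-1$ common zeros. Cancel that many, and denote the remaining zeros of $s_0$ by $p_0,\dots,p_k$ and those of $\ell_j$ by $q_0,\dots,q_k$. By~\eqref{eq-PL},
\begin{equation}\label{eq-compare}
\log|\ell_j|+\sum_{i=0}^kG(\cdot,p_i)=\log|s_0|+\sum_{i=0}^kG(\cdot,q_i)+c(\ell_j)-c(s_0).
\end{equation}
On $D$ we have $G(\cdot,p_i)\ge-O(\log n)$ and $G(\cdot,q_i)\le\max G$. Since $c(\ell_j)\le c(s_0)$, this proves (2).

Lastly, choose $j$ with $c(\ell_j)=c(s_0)$ and integrate~\eqref{eq-compare} against $\sigma_x$, for any $x\in X$. By Lemma~\ref{lem-basic}(1),(2) and the bound $|\ell_j|\le1$,
$$\log|s_0(x)|\le\int\log|s_0|\,\dd\sigma_x+O(1/n)\le\int\log|\ell_j|\,\dd\sigma_x+O_D(\log n)\le O_D(\log n).$$
This completes the proof of (3).
\end{proof}

\section{Bounds for the hole probabilities}\label{sec-proof}

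For $R>0$, let $\Sigma_R$ be the set of sections $s$ with $0<\|s\|\le R$ and $[s]\in H_{n,D}$. Denote by $\Vol$ the Lebesgue measure of the Hermitian space $H^0(X,\oL^n)$. Since $\bP_n$ is the image of the uniform probability measure on any ball centered at $0$,
\begin{equation}\label{eq-volume}
\bP_n(H_{n,D})=\frac{N!}{(\pi R^2)^N}\,\Vol(\Sigma_R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\textbf{The lower bound.} Apply Proposition~\ref{prop-section} to the measure $\nu^+$ of Proposition~\ref{prop-smooth}. Put $\varepsilon:=n^{-K}/N$ and
$$\Omega:=\Big\{s_0+\sum_{j=1}^Na_j\ell_j:\ a_j\in\C,\ |a_j|<\varepsilon\Big\}.$$
Every $s\in\Omega$ satisfies $|s-s_0|<|s_0|$ on $D$ and $|s|\le2n^K$ on $X$. Hence $\Omega\subset\Sigma_R$ for $R=2n^K$. Moreover, $\Vol(\Omega)=(\pi\varepsilon^2)^N|\det(\ell_1,\dots,\ell_N)|^2$. From~\eqref{eq-volume}, Proposition~\ref{prop-section}(1) and~\eqref{eq-plus}, we conclude that
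$$\log\bP_n(H_{n,D})\ge-n^2\,\oI(\nu^+)-O_D(n\log n)\ge-n^2\min\oI_D-O_D(n\log n).$$

\smallskip\noindent
\textbf{The upper bound.} Take $\nu^-$ from Proposition~\ref{prop-smooth} and set
$$b:=\sup_{[s]\in H_{n,D}}\int U_{\Zs}\,\dd\nu^-.$$
Each of these integrals equals $\int U'_{\nu^-}\,\dd\Zs-\max U'_{\Zs}$, so $b=O(\log n)$ by Lemma~\ref{lem-basic}(1). Let $\Sigma:=\Sigma_R$ with $R=n^{-3}$. It has positive volume by the lower bound, and we write $\mathbf E$ for the average over $s\in\Sigma$. By Lemma~\ref{lem-basic}(3) and~\eqref{eq-PL},
\begin{equation}\label{eq-small}
|s|\le1\quad\text{and}\quad\int\log|s|\,\dd\nu^-\le nb,\qquad\forall\,s\in\Sigma.
\end{equation}

Put $\theta:=1-1/n$. When $\Delta(\bx)>0$, evaluation at $\bx$ maps $\Sigma$ injectively into the closed unit polydisc of $\C^N$, with Jacobian $\Delta(\bx)$. Therefore
$$\Delta(\bx)\,\Vol(\Sigma)\;\mathbf E\prod_{j=1}^N|s(x_j)|^{-2\theta}\le\Big(\int_0^1r^{-2\theta}\,2\pi r\,\dd r\Big)^N=(\pi n)^N.$$
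By Jensen's inequality,
$$\log\Vol(\Sigma)\le2\theta\sum_{j=1}^N\mathbf E\log|s(x_j)|-\log\Delta(\bx)+N\log(\pi n).$$
By~\eqref{eq-det-lower}, $\Delta>0$ almost everywhere for $(\nu^-)^{\otimes N}$. Integrating against this measure, and using~\eqref{eq-small} and~\eqref{eq-det-lower}, we get
$$\log\Vol(\Sigma)\le2\theta Nnb-n^2\,\oE(\nu^-)+O(n\log n)=n^2\big(2b-\oE(\nu^-)\big)+O(n\log n).$$
Together with~\eqref{eq-volume} and~\eqref{eq-minus}, this yields
$$\log\bP_n(H_{n,D})\le-n^2\min\oI_D+O_D(n)+O(n\log n).$$
For large $n$, the term $O_D(n)$ is at most $n\log n$. So the upper bound holds with a constant $C$ independent of $D$, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010).

\bibitem{DGW} T.-C. Dinh, S. Ghosh and H. Wu, \emph{Hole event for random holomorphic sections on compact Riemann surfaces}, arXiv:2402.11672.

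\bibitem{GN} S. Ghosh and A. Nishry, \emph{Gaussian complex zeros on the hole event: the emergence of a forbidden region}, Comm. Pure Appl. Math. \textbf{72} (2019).

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{La} S. Lang, \emph{Introduction to Arakelov theory}, Springer, 1988.

\bibitem{Ni1} A. Nishry, \emph{Asymptotics of the hole probability for zeros of random entire functions}, Int. Math. Res. Not. (2010); arXiv:0903.4970.

\bibitem{Ni2} A. Nishry, \emph{Hole probability for entire functions represented by Gaussian Taylor series}, J. Anal. Math. \textbf{118} (2012); arXiv:1105.5734.

\bibitem{NW} A. Nishry and A. Wennman, \emph{The forbidden region for random zeros: appearance of quadrature domains}, Comm. Pure Appl. Math. \textbf{77} (2024).

\bibitem{SZZ} B. Shiffman, S. Zelditch and S. Zrebiec, \emph{Overcrowding and hole probabilities for random zeros on complex manifolds}, Indiana Univ. Math. J. \textbf{57} (2008).

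\bibitem{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes. III. Decay of the hole probability}, Israel J. Math. \textbf{147} (2005).

\bibitem{Wu1} H. Wu, \emph{Asymptotics of hole probability regarding open balls for random sections on compact Riemann surfaces}, arXiv:2512.10852.

\bibitem{Wu2} H. Wu, \emph{Growth rate of balls of holomorphic sections on compact Riemann surfaces}, arXiv:2604.12333.

\bibitem{WX} H. Wu and S.-Y. Xie, \emph{Hole probabilities of random zeros on compact Riemann surfaces}, arXiv:2406.19114.

\bibitem{ZZ} O. Zeitouni and S. Zelditch, \emph{Large deviations of empirical measures of zeros of random polynomials}, Int. Math. Res. Not. (2010); arXiv:0904.4271.

\bibitem{Ze} S. Zelditch, \emph{Large deviations of empirical measures of zeros on Riemann surfaces}, Int. Math. Res. Not. (2013); arXiv:1101.0417.

\end{thebibliography}

\end{document}
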